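# The sharp collar lemma for Θ-positive representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be the images of two intersecting curves under a $\Theta$-positive representation. For every simple Lie group with a positive structure and every root $\theta\in\Theta$, we find the optimal lower bound for every dominant-weight length of $B$ in terms of the $\theta$-length of $A$. This sharpens the collar lemma of Beyrer, Guichard, Labourie, Pozzetti and Wienhard. We also prove a version for multicurves that is linear in the intersection numbers.

## 1. Introduction

Let $G$ be a connected simple adjoint Lie group with a positive structure relative to a subset $\Theta$ of the simple restricted roots $\Delta$ [GW1]. Let $\lambda:G\to\mathfrak a^+$ be the Jordan projection, $W$ the Weyl group, $\iota$ the opposition involution, $h_\alpha$ the coroots and $\omega_\alpha$ the fundamental weights. For $\theta\in\Theta$ and a dominant form $\eta\in\mathfrak a^*$, put
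$$\theta(g)=\theta(\lambda(g)),\qquad \ell_\eta(g)=\eta\big(\lambda(g)+\lambda(g^{-1})\big).$$
These are the logarithms of the character $\chi_\theta$ and of the period $|\mathrm p^\eta|$ of [BGLPW].

Let $S$ be a connected oriented surface whose fundamental group contains a nonabelian free group. It may have infinite type. Let $\rho:\pi_1S\to G$ be $\Theta$-positive in the sense of [BGLPW]. Let $a,b\in\pi_1S$ intersect geometrically, and put $A=\rho(a)$, $B=\rho(b)$.

### Known results

For $G=\mathrm{PSL}_2(\mathbb R)$, the sharp form of Keen's collar lemma [K], [Bu, Cor. 4.1.2] bounds the hyperbolic lengths by $\sinh(\ell_A/2)\sinh(\ell_B/2)\ge1$. Equivalently, $\ell_B\ge w(\ell_A)$, where
$$w(t)=2\log\coth(t/4).$$

For general $G$, the best result I know is the collar lemma of [BGLPW]. If $\eta$ is a nonnegative combination of the $\omega_\alpha$, $\alpha\in\Theta$, and $\eta(h_\theta)>0$, it states that
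$$\ell_\eta(B)>\eta(h_\theta)\,\log\frac1{1-e^{-\theta(A)}}.\tag{1}$$
Earlier inequalities between a root and a weight are due to Lee–Zhang [LZ] for $\mathrm{PSL}_n(\mathbb R)$, Burger–Pozzetti [BuP] for $\mathrm{Sp}_{2n}(\mathbb R)$, and Beyrer–Pozzetti [BP] for $\mathrm{SO}(p,q)$. For example, Lee and Zhang prove $(e^{\ell_{\omega_1}(B)}-1)(e^{\alpha_k(A)}-1)>1$ for every $k$. As [BGLPW] point out, none of these earlier results is sharp.

Sharp inequalities between two weights are known for $\mathrm{PSL}_3(\mathbb R)$ [T] and $\mathrm{SO}_0(2,n)$ [CTT]. They come from domination of length spectra, on which see also [Gu]. They give no lower bound on $\theta(A)$.

### New results

Let $\mathfrak b=\bigcap_{\beta\in\Delta\setminus\Theta}\ker\beta$, and let $\bar h_\theta$ be the orthogonal projection of $h_\theta$ to $\mathfrak b$. Let $H_\theta$ be the point of the orbit $W\bar h_\theta$ that lies in $\mathfrak a^+$.

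**Theorem A.** For every $\theta\in\Theta$ and every dominant $\eta\in\mathfrak a^*$,
$$\ell_\eta(B)\ \ge\ \eta(H_\theta)\;w(\theta(A)).$$
In particular, $\sinh\big(\theta(A)/2\big)\,\sinh\big(\ell_{\omega_\theta}(B)/2\big)\ge1$.

**Theorem B.** Fix $(G,\Theta)$, a root $\theta\in\Theta$, a number $t>0$ and a closed surface $S$ of genus at least two. There are simple closed curves $a,b$ meeting once and $\Theta$-positive representations $\rho_n:\pi_1S\to G$ such that
$$\theta(\rho_n(a))=t,\qquad \lambda(\rho_n(b)^{\pm1})\longrightarrow\tfrac12w(t)H_\theta .$$
So Theorem A is optimal for every group, every $\theta$, every $\eta$ and every value of $\theta(A)$.

**Theorem C.** Let $c_1,\dots,c_n$ be disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves. For every $b\in\pi_1S$, every $\theta\in\Theta$ and every dominant $\eta$,
$$\ell_\eta(\rho(b))\ \ge\ \eta(H_\theta)\sum_j i(c_j,b)\,\frac{w(\theta(\rho(c_j)))+w(\theta(\rho(c_j)^{-1}))}2 .$$

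Theorems A and C extend to semisimple groups by projecting to the adjoint simple factor that carries $\theta$.

Theorem A improves both factors in (1). First,
$$w(t)=2\log\frac1{1-e^{-t}}+4\log(1+e^{-t/2}),$$
so the bound is always more than doubled. Second, $\eta(H_\theta)\ge\eta(\bar h_\theta)=\eta(h_\theta)$ for the forms allowed in (1), and $\eta(H_\theta)>0$ for every nonzero dominant $\eta$. So every weight now controls every root of $\Theta$. The four families of positive structures give the following values.

| $G$ | $H_\theta$ |
|---|---|
| split, $\Theta=\Delta$ | the dominant coroot of the same length as $h_\theta$ |
| Hermitian of tube type and rank $r$, $\theta=2\epsilon_r$ | $\frac1r(1,\dots,1)$ |
| locally $\mathrm{SO}(p+1,p+k)$, $p,k\ge2$ | $(1,1,0,\dots,0)$ for $\alpha_1,\dots,\alpha_{p-1}$, and $(1,0,\dots,0)$ for $\alpha_p$ |
| restricted roots $F_4$, $\Theta=\{\alpha_1,\alpha_2\}$ | $(\omega_1,\omega_2)(H_\theta)=(2,3)$ for $\alpha_1$, and $(1,2)$ for $\alpha_2$ |

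Inequality (1) is deduced in [BGLPW] from the positivity of a single sextuple of flags. We use more of the boundary map, namely its value at a fixed point of the commutator of $a$ and $b$. This factors $B$ into two half-collars (§5). We then show that deleting all unipotent letters not of type $\theta$ can only decrease certain matrix coefficients (§4). What remains is an inequality in a Euclidean Jordan algebra (§3). Theorem B is proved in §6.

## 2. Background

### Lie theory

We use the following facts from [GW1] and [FK]. Write $X^T=-\tau X$, where $\tau$ is the Cartan involution. Let $U,\bar U$ be the unipotent radicals of $P_\Theta,P_\Theta^{\rm opp}$, let $L$ be their common Levi subgroup, and let $K_0$ be the maximal compact subgroup of $L^\circ$ fixed by $\tau$. We identify $\mathfrak b^*$ with the forms that vanish on $\mathfrak b^\perp$.

The nonzero weights of $\mathfrak b$ on $\mathfrak g$ form an irreducible reduced root system $\mathcal R$ with basis $\bar\alpha=\alpha|_{\mathfrak b}$, $\alpha\in\Theta$. In the last three rows of the table it has type $A_1$, $B_p$, $G_2$, and $\Theta$ consists of long roots. The weight space $\mathfrak u_\alpha$ of $\bar\alpha$ is abelian and contains an open $L^\circ$-invariant cone $c_\alpha$. For $X\in\mathfrak u_\alpha$ put
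$$x(X)=\exp X,\qquad y(X)=\exp X^T.$$
If $X\in\mathfrak u_\alpha$ and $Y\in\mathfrak u_\beta$ with $\alpha\ne\beta$, then $x(X)$ and $y(Y)$ commute.

Each $\mathfrak u_\alpha$ is a simple Euclidean Jordan algebra with symmetric cone $c_\alpha$. It has a Jordan frame of root vectors $e_1,\dots,e_r$, with $e_1\in\mathfrak g_\alpha$ and unit $\mathbf e=\sum e_j$. The $(e_j,e_j^T,h_j)$ are commuting $\mathfrak{sl}_2$-triples, and $\sum h_j=r\bar h_\alpha$. The group $K_0$ acts by Jordan automorphisms, transitively on ordered Jordan frames. The rank $r$ is $1$ unless $\alpha$ is *special*, that is, adjacent to $\Delta\setminus\Theta$ in the Dynkin diagram.

Write $X\le Y$ if $Y-X\in\bar c_\alpha$. On $c_\alpha$, inversion reverses this order, $\det$ is increasing, and the gradient of $\log\det$ at $X$ is $X^{-1}$. Also
$$\det(X+R^{-1})\det R=\det X\,\det(X^{-1}+R).\tag{2}$$
The linear automorphisms of $c_\alpha$ act transitively on it and multiply $\det$ by constants.

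The element $\dot\sigma_\alpha=\exp\frac\pi2(\mathbf e^T-\mathbf e)$ represents an element $\sigma_\alpha\in W$, which acts on $\mathfrak b$ as the reflection in $\bar\alpha$. These reflections generate the Weyl group $W(\Theta)$ of $\mathcal R$. Hence $H_\theta\in W(\Theta)\bar h_\theta$ and $H_{\iota\theta}=\iota H_\theta=H_\theta$. For $Z=\sum z_je_j$ with $z_j>0$, multiplication of $2\times2$ matrices gives
$$x(Z)\,\dot\sigma_\alpha=y(Z^{-1})\,\exp\Big(\sum(\log z_j)h_j\Big)\,x(-Z^{-1}).\tag{3}$$
This holds in $G$ and in every finite-dimensional representation of $\mathfrak g$. Every element of $c_\alpha$ is $K_0$-conjugate to such a $Z$, and $K_0$ commutes with $\dot\sigma_\alpha$.

Let $p^+,p^-$ be the points of the flag manifold $\mathcal F=G/P_\Theta$ fixed by $P_\Theta,P_\Theta^{\rm opp}$. The root $\theta$ is the lowest weight of $L$ on $\mathfrak u_\theta$. So if $A\in L$ has $p^+$ as its attracting fixed point, then $e^{\theta(A)}$ is the least modulus of an eigenvalue of $\mathrm{Ad}(A)$ on $\mathfrak u_\theta$.

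### Positivity

Facts (P1)–(P4) are from [GW1] and [GLW]; see also [GW2, §2]. An *automorphism* will mean an automorphism of $G$ that acts trivially on the Dynkin diagram. Automorphisms act on $\mathcal F$ and preserve $\lambda$.

**(P1)** The semigroup $U^{\ge0}$ generated by the $x(\bar c_\alpha)$ is closed. Its interior $U^{>0}$ is dense in it and is stable under left and right multiplication by $U^{\ge0}$. Put $\bar U^{>0}=(U^{>0})^T$.

**(P2)** The set $D=U^{>0}p^-=\bar U^{>0}p^+$ is a connected component of the set of flags transverse to $p^-$ and $p^+$. It is the standard *diamond* with extremities $p^\pm$. Its *opposite* is $D^\vee=(U^{>0})^{-1}p^-$. The other diamonds are the images of $D$ under automorphisms.

**(P3)** For $u,u'\in U$ write $up^-<u'p^-$ if $u^{-1}u'\in U^{>0}$. A tuple is positive exactly when an automorphism takes it to $(z_1,\dots,z_n,p^+)$ with $z_1<\dots<z_n$. Positivity is preserved by dihedral permutations and by passing to subtuples.

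**(P4)** Let $\xi$ be a positive map on a cyclically ordered set. For $z\ne z'$ there is a diamond $D(z,z')$ with extremities $\xi(z),\xi(z')$ that contains the image of the oriented open arc $(z,z')$. We have $D(z',z)=D(z,z')^\vee$, and nested arcs give nested diamonds. If $q=up^-=\bar up^+\in D$, then $uD$ is the only diamond in $D$ with extremities $q,p^+$, and $\bar uD$ is the only one with extremities $p^-,q$.

Concatenating chains in (P3) gives the following rule.

**Gluing.** Suppose two positive tuples share a pair of adjacent vertices, and their remaining vertices lie in opposite diamonds with these two extremities. Then their union is a positive tuple.

The $\mathfrak u_\alpha$-component of the logarithm is a homomorphism $\pi_\alpha:U\to\mathfrak u_\alpha$, and it maps $U^{>0}$ onto $c_\alpha$. For $\bar u\in\bar U$ put $\pi_\alpha(\bar u)=\pi_\alpha(\bar u^T)$.

Let $L^+\supset L^\circ$ be the stabilizer of $D$ in $L$. It normalizes $U^{>0}$ and $\bar U^{>0}$. So it preserves the cones $c_\alpha$ and $c_\alpha^T$, and it is stable under transposition.

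Let $\varepsilon$ be the automorphism that acts by $(-1)^n$ on the $\mathfrak b$-weight spaces of height $n$. It fixes $L$ pointwise and exchanges each diamond with extremities $p^\pm$ with its opposite. The map $u\mapsto\varepsilon(u)^{-1}$ preserves $U^{>0}$, $\bar U^{>0}$ and each $\pi_\alpha$.

## 3. Two inequalities in the cone

From now on fix $\theta\in\Theta$. Put $\Omega=c_\theta$, $\pi=\pi_\theta$ and $o=\dot\sigma_\theta p^+$. By (3),
$$x(Z)\,o=y(Z^{-1})\,p^+\qquad(Z\in\Omega).\tag{4}$$
The kernel $N$ of $\pi$ on $\bar U$ is the unipotent radical of $P^{\rm opp}_{\Theta\setminus\{\theta\}}$, so $x(\mathfrak u_\theta)$ normalizes it.

For $z=vp^-=\bar vp^+\in D$ define
$$\pi^+(z)=\pi(v),\qquad\pi^-(z)=\pi(\bar v)^{-1}.$$
These are cone-valued analogues of the photon projections of [BGLPW]. By (4),
$$x(X)z\in N\,x(X+\pi^-(z))\,o\qquad(X\in\mathfrak u_\theta).\tag{5}$$
In particular $\pi^\pm(x(X)z)=X+\pi^\pm(z)$ for $X\in\bar\Omega$.

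**Lemma 1.** For $z\in D$ we have $\pi^-(z)\le\pi^+(z)$.

*Proof.* For $0\le s<1$ let $z_s=x(-s\pi^-(z))z$. This flag is transverse to $p^+$. By (4) and (5) it lies in $\bar Up^+$, so it is also transverse to $p^-$. By (P2) it stays in $D$. Hence $\pi^+(z)-s\pi^-(z)=\pi^+(z_s)\in\Omega$. Let $s\to1$. ∎

For $X,Y\in\Omega$ let $\nu(X,Y)$ be the least $\nu$ with $Y\le\nu X^{-1}$. Since inversion reverses the order, $\nu(X,Y)=\nu(Y,X)$.

**Lemma 2.** Let $t>0$ and $\nu(X,Y)\ge1/(e^t-1)$. Then for all $T\in\Omega$,
$$F(X,Y,T):=\frac{\det X\,\det(T+Y)\,\det(T+Y+X^{-1})}{\det T}\ \ge\ \coth(t/4).$$

*Proof.* Put $P=Y+X^{-1}$. Then
$$F=\frac{\det(T+P)\det(T+Y)}{\det T\,\det(P-Y)},\qquad \nu(X,Y)=\min\{\nu:Y\le\nu(P-Y)\}.$$
Both are invariant under linear automorphisms of $\Omega$ acting on $(T,P,Y)$.

Choose $\delta>0$ with $Y\ge\delta\mathbf e$. If $\tau_j$ are the eigenvalues of $T$, then $F\ge\det X\prod_j(\tau_j+\delta)^2/\tau_j$. So $F$ attains its minimum in $T$. By invariance we may assume it does so at $T=\mathbf e$.

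The critical point equation is $(\mathbf e+P)^{-1}+(\mathbf e+Y)^{-1}=\mathbf e$, which gives $P=Y^{-1}$. As $P-Y\in\Omega$, the eigenvalues $q_j$ of $Y$ lie in $(0,1)$. Then
$$\min F=\prod_j\frac{1+q_j}{1-q_j},\qquad\nu(X,Y)=\max_j\frac1{q_j^{-2}-1}.$$
The hypothesis gives $q_j\ge e^{-t/2}$ for some $j$. Hence $\min F\ge(1+e^{-t/2})/(1-e^{-t/2})=\coth(t/4)$. ∎

## 4. A lower bound for positive products

**Definition.** A *$t$-block* is a product $u\bar v$ or $\bar vu$ with $u\in U^{>0}$, $\bar v\in\bar U^{>0}$ and $\nu(\pi(u),\pi(\bar v))\ge1/(e^t-1)$.

If $g$ is a $t$-block, so is $\varepsilon(g)^{-1}$. This section proves the following estimate.

**Proposition 3.** Let $B$ be a product, in any order, of elements of $L^+$ and of blocks with parameters $t_1,\dots,t_n$. Then for every dominant $\eta$,
$$\ell_\eta(B)\ge\tfrac12\,\eta(H_\theta)\sum_iw(t_i).$$

### A representation and a cone

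Under the Killing form, $H_\theta$ is proportional to a dominant root of $\mathcal R$. A dominant root of an irreducible reduced root system is a multiple of a fundamental weight, except in type $A_n$, where it is $\omega_1+\omega_n$. The fundamental weights of $\mathcal R$ are proportional to the $\omega_\alpha$, $\alpha\in\Theta$. So there is $\delta\in\Theta$ such that
$$H_\theta\ \text{ is a positive multiple of }\ \omega+\iota\omega,\qquad\omega:=\omega_\delta .$$

Let $V$ be the irreducible representation with highest weight $\omega$ and one-dimensional highest weight space [BGLPW, Appendix B]. Give it a scalar product for which transposition is the adjoint. Fix a unit highest weight vector $v_\omega$.

An element $g\in G$ acts on $V$ up to sign, with spectral radius $e^{\omega(\lambda(g))}$. We let $U$, $\bar U$ and the $\dot\sigma_\alpha$ act through the exponential. For $l\in L$ we choose the sign that makes the eigenvalue on $v_\omega$ positive.

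Let $C$ be the closure of $\mathbb R_{>0}\bar U^{>0}v_\omega$. It is stable under $L^+$ and under each $y(\bar c_\alpha)$. It is also stable under $x(X)$ for $X\in\bar c_\alpha$. Indeed, $x(sX)D\subset D$ for $s\ge0$, so for $\bar u\in\bar U^{>0}$ we have $x(sX)\bar uv_\omega=c(s)\bar u_sv_\omega$ with $\bar u_s\in\bar U^{>0}$. The function $c(s)$ is continuous and never zero, and $c(0)=1$.

Since $\langle\bar uv_\omega,v\rangle=\langle v_\omega,\bar u^Tv\rangle$, it follows that
$$\langle v,v'\rangle\ge0\qquad(v,v'\in C).\tag{6}$$

Let $\mu\in W(\Theta)\omega\subset\mathfrak b^*$. Its weight space is a line. No weight of $V$ is longer than $\mu$, so this line is also a full weight space of $\mathfrak b$, and hence it is $L$-invariant. For the same reason $\mathfrak u_\alpha$ kills it when $\mu(h_\alpha)\ge0$. In that case (3) gives, for $v$ in this line,
$$x(Z)\,\dot\sigma_\alpha v=(\det Z)^{\mu(h_\alpha)}\,y(Z^{-1})\,v\qquad(Z\in c_\alpha).\tag{7}$$
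Letting $Z\to0$ shows that $v\in C$ implies $\dot\sigma_\alpha v\in C$.

By induction and (6), each $\mu\in W(\Theta)\omega$ has a unique unit weight vector $v_\mu\in C$. Moreover $\dot\sigma_\alpha v_\mu=v_{\sigma_\alpha\mu}$ when $\mu(h_\alpha)\ge0$. By (P2), $C$ is also the closure of $\mathbb R_{>0}U^{>0}v_{-\iota\omega}$.

Choose $\sigma\in W(\Theta)$ with $\sigma\bar h_\theta=H_\theta$, and put
$$\gamma=\sigma^{-1}\omega,\qquad\gamma'=\sigma_\theta\gamma,\qquad m=\gamma(h_\theta)=\omega(H_\theta)>0.$$

**Lemma 4.** For $\alpha\in\Theta\setminus\{\theta\}$, $X\in\bar c_\alpha$ and $v\in C$,
$$\langle v_\gamma,y(X)v\rangle\ge\langle v_\gamma,v\rangle,\qquad\langle v_{\gamma'},x(X)v\rangle\ge\langle v_{\gamma'},v\rangle.$$

*Proof.* In the Hermitian case there is no such $\alpha$.

*The split case.* We use [BZ, Theorem 5.8]: a generalized minor of an arbitrary product $x_{i_1}(s_1)\cdots x_{i_k}(s_k)$ of Chevalley generators is a polynomial in the $s_j$ with nonnegative coefficients. Up to sign, the generalized minors are the matrix coefficients between extremal weight vectors of a fundamental representation. By (6), the sign is positive for our vectors $v_\mu$.

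It suffices to treat $v=\bar uv_\omega$ in the first inequality and $v=uv_{-\iota\omega}$ in the second. The left sides are then $\langle v_\omega,\bar u^Tx(X)v_\gamma\rangle$ and $\langle v_{\gamma'},x(X)uv_{-\iota\omega}\rangle$. Both are nondecreasing in $X$.

In the remaining cases $\iota=1$, so $\gamma$ is a positive multiple of $\bar\theta$ and $\gamma'=-\gamma$. We prove the first inequality. The second has the same proof, with $U$ and $\bar U$ exchanged and all weights negated.

*The cases with $\gamma(h_\alpha)\ge-1$.* If $\theta$ is not special, then $\omega$ is the highest root and $\gamma=\theta$. If $\theta$ is the special root $\epsilon_p-\epsilon_{p+1}$ of $\mathrm{SO}(p+1,p+k)$, then $\omega=\epsilon_1$ and $\gamma=\epsilon_p$. In both cases $\gamma(h_\alpha)\in\{0,-1\}$, so $\gamma+2\alpha$ is not a weight.

By the spectral theorem we may assume that $X$ is $K_0$-conjugate to an element of $\mathfrak g_\alpha$. Then $X^2v_\gamma=0$, so $s\mapsto\langle v_\gamma,y(sX)v\rangle$ is affine. It is nonnegative on $[0,\infty)$ by (6), so it is nondecreasing.

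*The special root in type $F_4$.* Here $\theta=\alpha_2$, $\alpha=\alpha_1$, and $\mathcal R=G_2$ with $\bar\theta$ short. We have
$$\omega=\omega_\theta=3\alpha+6\bar\theta,\qquad\gamma=3\bar\theta=\omega-3(\alpha+\bar\theta)=\sigma_\alpha\sigma_\theta\omega .$$
Let $f$ be the transpose of the unit of $\mathfrak u_\alpha\cong\mathbb R$. Write $\bar u\in\bar U^{>0}$ as a word in letters $\exp(sf)$ with $s\ge0$ and letters $y(Y_1),\dots,y(Y_k)$ with $Y_j\in\bar\Omega$. Let $b_j$ be the sum of the parameters $s$ to the left of $y(Y_j)$. Since $fv_\omega=0$,
$$\bar uv_\omega=\prod_j\exp\big(Y_j^T+b_j[f,Y_j^T]\big)\,v_\omega .$$
The two terms in each exponent have weights $-\bar\theta$ and $-\alpha-\bar\theta$. Only monomials in terms of the second kind contribute to the weight $\gamma$.

Now $[f,Y_j^T]=\mathrm{Ad}(\dot\sigma_\alpha)Y_j^T$ and $\dot\sigma_\alpha v_\omega=v_\omega$. With $Z=\sum b_jY_j$, formula (7) gives
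$$\langle v_\gamma,\bar uv_\omega\rangle=\langle v_\gamma,\dot\sigma_\alpha\, y(Z)v_\omega\rangle=\langle v_{\sigma_\theta\omega},y(Z)v_\omega\rangle=\det Z .$$
Multiplying $\bar u$ on the left by $\exp(sf)$ adds $s\sum Y_j$ to $Z$. For $s\ge0$ this does not decrease $\det Z$. ∎

### Deleting letters

Consider words in the letters $l\in L^+$ and $x(X),y(X)$ with $X\in\bar c_\alpha$, $\alpha\in\Theta$. For a word $g$, let $g^\theta$ be the word obtained by deleting all unipotent letters with $\alpha\neq\theta$. By (7), the set
$$O=\mathbb R_{>0}\,y(\Omega)\,v_\gamma=\mathbb R_{>0}\,x(\Omega)\,v_{\gamma'}\subset C$$
has both of these descriptions. So it is stable under the retained letters and their transposes. Its closure contains $v_\gamma$ and $v_{\gamma'}$.

**Lemma 5.** For every word $g$, every $z\in\bar O$ and every $v\in C$, we have $\langle z,gv\rangle\ge\langle z,g^\theta v\rangle$.

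*Proof.* By continuity we may take $z\in O$. First let $g=y(X)$ be a single deleted letter. Write $z=c\,y(Z)v_\gamma$. Since $x(Z)$ commutes with $y(X)$, Lemma 4 gives
$$\langle z,y(X)v\rangle=c\langle v_\gamma,y(X)x(Z)v\rangle\ge c\langle v_\gamma,x(Z)v\rangle=\langle z,v\rangle .$$
For a deleted letter $x(X)$, write $z=c\,x(Z)v_{\gamma'}$ and argue in the same way.

Now induct on the length of $g$. If its first letter is deleted, remove it by the case just proved. If its first letter $g_1$ is retained, replace $z$ by $g_1^Tz\in O$. ∎

### Proof of Proposition 3

For $v\in C$ put $\Phi(v)=\langle v_\gamma,v\rangle\langle v_{\gamma'},v\rangle$. By (7),
$$\Phi(y(Z)v_\gamma)=\Phi(x(Z)v_{\gamma'})=(\det Z)^m\qquad(Z\in\Omega).$$

Deleting letters turns a $t$-block into $x(X)y(Y)$ or $y(X)x(Y)$, with $\nu(X,Y)\ge1/(e^t-1)$. For $z=y(T)v_\gamma$ and $R=T+Y$, formula (7) gives
$$x(X)y(Y)z=(\det R)^m\,x(X+R^{-1})\,v_{\gamma'} .$$
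By (2) and Lemma 2,
$$\Phi(x(X)y(Y)z)=F(X,Y,T)^m\,\Phi(z)\ge\coth^m(t/4)\,\Phi(z).$$
The same computation applies to $y(X)x(Y)$ and $z=x(T)v_{\gamma'}$.

An element $l\in L^+$ multiplies $\Phi$ by $\chi(l)$, the product of its eigenvalues on $v_\gamma$ and $v_{\gamma'}$. This is a positive character of $L^+$. Let $\chi_B$ be the product of the $\chi(l)$ over the factors $l$ of $B$, and let $Q=\prod_i\coth^m(t_i/4)$. For $z\in O$ and $k\ge1$, Lemma 5 and (6) give
$$\|B^kz\|^2\ge\Phi(B^kz)\ge\Phi\big((B^\theta)^kz\big)\ge(Q\chi_B)^k\,\Phi(z).$$
Hence $e^{2\omega(\lambda(B))}\ge Q\chi_B$.

The element $\varepsilon(B)^{-1}$ is a product of blocks with the same parameters and of the inverses of the factors $l$. So $e^{2\omega(\lambda(B^{-1}))}\ge Q/\chi_B$. With $\Lambda=\lambda(B)+\lambda(B^{-1})$ we obtain
$$\omega(\Lambda)\ge\log Q=\tfrac12\,\omega(H_\theta)\sum_iw(t_i).$$

Let $\Lambda_0$ be the average of $\Lambda$ over the subgroup of $W$ generated by the simple reflections other than $s_\delta$ and $s_{\iota\delta}$. It is the orthogonal projection of $\Lambda$ to the span of $\omega$ and $\iota\omega$. It is $\iota$-invariant because $\Lambda$ is, so $\Lambda_0=sH_\theta$ for some $s$. Since $\omega(\Lambda_0)=\omega(\Lambda)$, we have $s\ge\frac12\sum_iw(t_i)$. Finally $\eta(\Lambda)\ge\eta(\Lambda_0)$, because $\eta$ and $\Lambda$ are both dominant. ∎

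## 5. Proofs of Theorems A and C

The curves in question lie in an incompressible subsurface of finite type, in which the non-peripheral ones remain non-peripheral [BGLPW, §8]. So we may assume that $\Gamma=\pi_1S$ is a torsion-free lattice in $\mathrm{PSL}_2(\mathbb R)$.

A $\Theta$-positive representation of a lattice has an equivariant positive map $\xi:S^1\to\mathcal F$ defined on the whole circle [FTWZ, §1.3]. For hyperbolic $a\in\Gamma$, it sends the attracting and repelling fixed points $a^\pm$ to those of $\rho(a)$ [BGLPW, §8].

Call $f\in G$ a *frame* for a pair $(z,z')$ of points of $S^1$ if
$$f\cdot(p^-,p^+,D)=(\xi(z),\xi(z'),D(z,z')).$$
Two frames for the same pair differ by right multiplication by an element of $L^+$. After applying an automorphism, we may assume that any one chosen pair has the frame $1$.

Suppose that $(z_0,z,z',z_0')$ is cyclically ordered and that $f$ is a frame for $(z_0,z_0')$. Applying (P4) twice gives $u,v\in U^{>0}$ and $\bar v\in\bar U^{>0}$ such that
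$$\xi(z)=fup^-,\qquad\xi(z')=fuvp^-=fu\bar vp^+,\qquad fu\bar v\ \text{ is a frame for }(z,z').\tag{8}$$

**Lemma 6 (half-collars).** Let $a\in\Gamma$ be hyperbolic, let $t=\theta(\rho(a))$, and let $f$ be a frame for $(a^-,a^+)$.

1. If $z$ lies in the arc $(a^-,a^+)$, there is a $t$-block $g$ such that $fg$ is a frame for $(z,az)$.
2. If $z$ lies in the arc $(a^+,a^-)$, there is a $t$-block $g$ such that $fg^{-1}$ is a frame for $(z,az)$.

*Proof.* Conjugate so that $f=1$. Then $A=\rho(a)\in L^+$.

For part 1, apply (8) to $(a^-,z,az,a^+)$. Equivariance gives $AuA^{-1}=uv$. Put $X=\pi(u)$, $Y=\pi(\bar v)$ and $\nu=\nu(X,Y)$. Lemma 1, applied to $vp^-=\bar vp^+$, gives
$$X/\nu\le Y^{-1}\le\pi(v)=\mathrm{Ad}(A)X-X .$$
So $\mathrm{Ad}(A)^{-1}X\le(1+1/\nu)^{-1}X$.

Give $\mathfrak u_\theta$ the norm whose unit ball is the order interval $[-X,X]$. Since $\mathrm{Ad}(A)^{-1}$ preserves the order, its operator norm is at most $(1+1/\nu)^{-1}$. Its spectral radius is $e^{-t}$. Thus $\nu\ge1/(e^t-1)$, and $u\bar v$ is a $t$-block.

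For part 2, apply part 1 to $\varepsilon\circ\rho$ and $\varepsilon\circ\xi$, with the orientation of the circle reversed. This gives a $t$-block $g_1$ such that $\varepsilon(g_1)$ maps $(p^-,p^+,D^\vee)$ to $(\xi(z),\xi(az),D(az,z))$. So $\varepsilon(g_1)$ is a frame for $(z,az)$. Take $g=\varepsilon(g_1)^{-1}$. ∎

Call a pair $(a,a')$ of hyperbolic elements *adjacent* if $az=a'z$ for some $z\in(a^-,a^+)\cap(a'^+,a'^-)$. Let $f,f'$ be frames for $(a^-,a^+)$ and $(a'^-,a'^+)$. Lemma 6 then gives two frames for the same pair $(z,az)$. Therefore
$$f^{-1}f'=g\,l\,g',\tag{9}$$
where $g$ is a $\theta(\rho(a))$-block, $l\in L^+$, and $g'$ is a $\theta(\rho(a'))$-block.

**Proof of Theorem A.** Choose a projective coordinate in which $a(z)=\kappa z$ with $\kappa>1$, and $b^-<0<b^+$. Orient the circle by this coordinate. The element $b$ maps $[0,\infty]$ into its interior, so it has a matrix $(b_{ij})$ with positive entries.

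The commutator of $a$ and $b$ is not elliptic. So there is $z_0\in S^1$ with $baz_0=abz_0$. Clearly $z_0\ne\infty$, and the equation reads
$$\kappa\, b_{11}b_{21}z_0^2+(\kappa+1)\,b_{12}b_{21}z_0+b_{12}b_{22}=0 .$$
Hence $z_0<0$. The point $z=bz_0$ satisfies the same equation for $b^{-1}$. There the first and last coefficients are negative and the middle one is positive, so $z>0$.

Put $a'=bab^{-1}$. Then $az=a'z$, and $z$ lies in both $(a^-,a^+)$ and $b(a^+,a^-)=(a'^+,a'^-)$. So $(a,a')$ is adjacent.

Take $f=1$. By equivariance we may take $f'=B$. By (9), $B$ is a product of two $\theta(A)$-blocks and an element of $L^+$. Proposition 3 gives the inequality. The last assertion follows from $\omega_\theta(H_\theta)\ge\omega_\theta(\bar h_\theta)=1$. ∎

**Proof of Theorem C.** We may assume that some $i(c_j,b)$ is positive. Represent the $c_j$ by geodesics. Their lifts that cross the axis of $b$ are pairwise disjoint and have distinct endpoints. List them in order along the axis as $(\Gamma_k)_{k\in\mathbb Z}$, with $b\Gamma_k=\Gamma_{k+M}$ and $M>0$. One period contains at least $i(c_j,b)$ lifts of $c_j$. Let $a_k$ be the primitive element with axis $\Gamma_k$ for which $b^+\in(a_k^-,a_k^+)$.

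We claim that $(a,a')=(a_k,a_{k+1})$ is adjacent. The closed arcs $I=[a^+,a^-]$ and $I'=[a'^-,a'^+]$ are disjoint, with $aI=I$ and $a'I'=I'$. Since $a\Gamma_{k+1}$ does not cross $\Gamma_{k+1}$ or share an endpoint with it, $aI'\cap I'=\emptyset$. Likewise $a'I\cap I=\emptyset$. The element $a^{-1}a'$ is not elliptic, so $az=a'z$ for some $z\in S^1$. Such a point lies in neither $I$ nor $I'$, which proves the claim.

By (8) we can choose frames $f_k$ for $(a_k^-,a_k^+)$, $0\le k\le M$, with $f_0=1$ and $f_M=\rho(b)$. Apply (9) to each $f_k^{-1}f_{k+1}$. Proposition 3 gives
$$\ell_\eta(\rho(b))\ge\eta(H_\theta)\sum_{k=1}^Mw(\theta(\rho(a_k))).$$
Average this with the same inequality for $\iota\theta$, using $H_{\iota\theta}=H_\theta$ and $(\iota\theta)(g)=\theta(g^{-1})$. ∎

## 6. Proof of Theorem B

Let $e_1,\dots,e_r$ be the Jordan frame of $\mathfrak u_\theta$. Take $t_1=t$ and any $t_2,\dots,t_r\ge t$. Put
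$$A_0=\exp\Big(\tfrac12\sum t_jh_j\Big),\qquad Y=(\mathrm{Ad}(A_0)\mathbf e-\mathbf e)^{-1}=\sum\frac{e_j}{e^{t_j}-1},\qquad g_0=x(\mathbf e)\,y(Y).$$

**Step 1. There is $l\in L^\circ$ such that $B_0=g_0\,l\,\varepsilon(g_0)^{-1}$ has $\lambda(B_0)=\frac12\sum_jw(t_j)\,H_\theta$.**

A computation in each $\mathrm{SL}_2$ factor gives $g_0=d_1Rd_2$, with $d_1,d_2\in\exp\mathfrak a$ and
$$R=\exp\sum_j\phi_j(e_j+e_j^T),\qquad\sinh^2\phi_j=\frac1{e^{t_j}-1}.$$
Thus $\phi_j=w(t_j)/4$. Choose $k\in K_0$ that permutes the $e_j$ cyclically, and put $l=d_2^{-1}kd_2$. Since $\varepsilon(R)=R^{-1}$, the element $B_0$ is conjugate to $R^2k$. We have
$$(R^2k)^r=\exp\Big(2\Big(\sum_j\phi_j\Big)(\mathbf e+\mathbf e^T)\Big)\,k^r .$$
The two factors commute, $k^r$ is elliptic, and $\mathbf e+\mathbf e^T$ is conjugate to $r\bar h_\theta$. This proves the claim.

**Step 2. Arbitrarily close to $g_0$ there is $g\in U^{>0}\bar U^{>0}$ such that $gp^+=Agp^-$ for some $A\in L^\circ$ with $\theta(A)=t$.**

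Take $z_0\in D$ close to $p^-$, and put $z=x(\mathbf e)z_0=u_0p^-$. By Lemma 1 and (5), both $\pi^\pm(z)$ are close to $\mathbf e$.

Let $E\in\mathfrak b$ satisfy $\theta(E)=0$ and $\alpha(E)=1$ for the other $\alpha\in\Theta$. Put
$$d(s)=\exp(sE),\qquad u_s=d(-s)\,u_0\,d(s),\qquad A=A_0\,d(2s).$$
As $s\to\infty$ we have $u_s\to x(\pi^+(z))$. For large $s$ the attracting fixed point of $A$ is $p^+$. The eigenvalues of $\mathrm{Ad}(A)$ on $\mathfrak u_\theta$ are the $e^{(t_i+t_j)/2}$, so $\theta(A)=t$.

Consider the flag
$$q_s=u_s^{-1}Au_sp^-=u_s^{-1}A_0\,d(s)\,z=d(s)\,u_{2s}^{-1}A_0z .$$
The flags $u_{2s}^{-1}A_0z$ converge to $x\big(\mathrm{Ad}(A_0)\mathbf e-\pi^+(z)\big)A_0z_0$, which lies in the open set $D$. So for large $s$ we have $q_s=\bar v_sp^+$ with $\bar v_s\in\bar U^{>0}$.

Conjugation by $d(s)$ contracts $N$. By (5), $d(s)z\to x(\pi^-(z))\,o$. Then (4) gives
$$\bar v_s\longrightarrow y\Big(\big(\mathrm{Ad}(A_0)\pi^-(z)-\pi^+(z)\big)^{-1}\Big),$$
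which is close to $y(Y)$. Take $g=u_s\bar v_s$ with $s$ large.

**Step 3. A positive representation of a one-holed torus group.**

Take $h\in U^{>0}\bar U^{>0}$ close to $1$. Put $g_1=gh$ and $B=g_1\,l\,\varepsilon(g_1)^{-1}$. Then $B$ is as close to $B_0$ as we wish. We use a Schottky construction, as in [BT].

By (P4) and repeated gluing, the tuple $(p^-,gp^-,g_1p^-,g_1p^+,gp^+,p^+)$ is positive. Glue it to its image under $\varepsilon$, and then drop $p^\pm$. The result is a positive octagon with two side pairings:

- $A$ maps the side $(\varepsilon(g)p^-,gp^-)$ to $(\varepsilon(g)p^+,gp^+)$, and it fixes $p^+$.
- $B$ maps the side $(\varepsilon(g_1)p^-,\varepsilon(g_1)p^+)$ to $(g_1p^-,g_1p^+)$, and it maps $\varepsilon(g_1)D$ to $g_1D$.

Call the diamond on a side *inner* if it contains the other six vertices. Each pairing sends the inner diamond of its first side to the opposite of the inner diamond of its second side.

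In $\mathrm{PSL}_2(\mathbb R)$ this pattern defines a Schottky group $\Pi=\langle a,b\rangle$ whose convex core is a one-holed torus. Let $\mathcal E\subset S^1$ be the $\Pi$-orbit of the eight vertices. Put $\rho(a)=A$ and $\rho(b)=B$. Matching the two octagons defines an equivariant map $\xi:\mathcal E\to\mathcal F$. Gluing translates of the octagon one at a time shows that $\xi$ is positive.

Let $c$ generate the stabilizer of a gap $I$ of the limit set of $\Pi$. The set $I\cap\mathcal E$ accumulates at both endpoints $c^\pm$. We define $\xi(c^\pm)$ as the limit of $\xi$ along $I\cap\mathcal E$.

These limits exist. In a chart as in (P3), a monotone approach gives a bounded monotone chain $u_np^-$, so each sequence $\pi_\alpha(u_n)$ converges. Since the cones are acute, the letters in the increments $u_n^{-1}u_{n+1}$ have summable norms. Hence $u_n$ converges.

The flags $\xi(c^\pm)$ are fixed by $\rho(c)$, so $\xi$ extends equivariantly to $\Pi\cdot\{c^\pm\}$. Every arc between two points of this set contains infinitely many points of $\mathcal E$. By (P1) and (P3), $\xi$ is therefore positive on $\Pi\cdot\{c^\pm\}$.

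**Step 4. Doubling.**

Let $\varrho$ be the reflection in the axis of $c$, and let
$$\hat\Pi=\langle\Pi,\varrho\rangle=\Pi*_{\langle c\rangle}(\langle c\rangle\times\langle\varrho\rangle).$$
Its orientation-preserving subgroup $\Pi_2$ is the fundamental group of the double of the one-holed torus, a closed surface of genus two.

Conjugate $\varepsilon$ by an element of $G$ that takes $p^\pm$ to $\xi(c^\pm)$, and call the result $\varepsilon'$. It commutes with $\rho(c)$. Sending $\varrho$ to $\varepsilon'$ extends $\rho$ to a homomorphism $\hat\Pi\to\mathrm{Aut}(G)$, which maps $\Pi_2$ into $G$. The map $\xi$ extends equivariantly to $\hat\Pi\cdot\{c^\pm\}$.

The $\hat\Pi$-translates of the convex hull of the limit set of $\Pi$ tile the hyperbolic plane in the pattern of a tree. The map $\xi$ is positive on the vertices of each tile. Adjacent tiles go to opposite diamonds, because $\varepsilon'$ exchanges each diamond with extremities $\xi(c^\pm)$ with its opposite. By gluing, $\xi$ is positive on $\hat\Pi\cdot\{c^\pm\}$.

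An equivariant positive map on a nonempty invariant subset of the circle is what defines $\Theta$-positivity in [GLW]. For closed surfaces this agrees with the definition of [BGLPW, §8]. So $\rho|_{\Pi_2}$ is $\Theta$-positive. For genus $n>2$, restrict to the kernel of a surjection $\Pi_2\to\mathbb Z/(n-1)$ that kills $a$ and $b$.

We have obtained $\Theta$-positive representations with $\theta(\rho(a))=t$ and with $\rho(b)$ arbitrarily close to $B_0$. If $r>1$, let $t_2,\dots,t_r\to\infty$, so that $w(t_j)\to0$ for $j\ge2$. Theorem B now follows from Step 1, the continuity of $\lambda$, and $\iota H_\theta=H_\theta$. ∎

## References

- **[BGLPW]** J. Beyrer, O. Guichard, F. Labourie, B. Pozzetti, A. Wienhard, *Positivity, cross-ratios, photons, and the Collar Lemma*, arXiv:2409.06294.
- **[BP]** J. Beyrer, B. Pozzetti, *Positive surface group representations in PO(p,q)*, arXiv:2106.14725.
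- **[BT]** J.-P. Burelle, N. Treib, *Schottky presentations of positive representations*, arXiv:1807.05286.
- **[Bu]** P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.
- **[BuP]** M. Burger, B. Pozzetti, *Maximal representations, non-Archimedean Siegel spaces, and buildings*, Geom. Topol. 21 (2017).
- **[BZ]** A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).
- **[CTT]** B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into SO(2,n)*, arXiv:1702.08799.
- **[FK]** J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.
- **[FTWZ]** X. Flamm, N. Tholozan, T. Wang, T. Zhang, *Positive representations over real closed fields*, arXiv:2601.05102.
- **[GLW]** O. Guichard, F. Labourie, A. Wienhard, *Positivity and representations of surface groups*, arXiv:2106.14584.
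- **[Gu]** S. Gupta, *Length-convexity and domination for Hitchin representations*, arXiv:2610.24606.
- **[GW1]** O. Guichard, A. Wienhard, *Generalizing Lusztig's total positivity*, arXiv:2208.10114.
- **[GW2]** O. Guichard, A. Wienhard, *Generalizing Lusztig's total positivity II: geometric properties*, arXiv:2606.10761.
- **[K]** L. Keen, *Collars on Riemann surfaces*, in Ann. of Math. Studies 79, 1974.
- **[LZ]** G.-S. Lee, T. Zhang, *Collar lemma for Hitchin representations*, arXiv:1411.2082.
- **[T]** N. Tholozan, *Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into PSL(3,ℝ)*, arXiv:1506.04640.
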